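\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{result}{Main result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\HH{\mathbb H}
\def\cH{\mathcal H}\def\cV{\mathcal V}\def\cS{\mathcal S}\def\cL{\mathcal L}
\def\cI{\mathcal I}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cJ{\mathcal J}
\def\D{\mathrm D}\def\tr{\operatorname{trace}}\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}\def\dv{\operatorname{div}}\def\spn{\operatorname{span}}
\def\bias{\textsc{bias}}
\allowdisplaybreaks

\title{\bf Functional index models beyond Gaussian predictors:\\ Exact minimax risk via a pairwise Stein-type identity}
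\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Functional least squares recovers the direction of a single index when the predictor is a Gaussian process and the link has non-zero average derivative. We remove both restrictions. The response may depend on any fixed number of indices through an arbitrary unknown conditional distribution, and the predictor may be a non-Gaussian process of unknown law. We construct a polynomial-time estimator of the index space that attains the minimax rates of the functional \emph{linear} model. It requires no smoothness of the link, no linearity or coverage condition, and no commutativity between the covariance and kernel operators. When the conditional distribution has a Fisher information matrix $\cI$, we also find the exact local asymptotic minimax risk for a class of predictors that includes those with independent non-Gaussian scores. It is Pinsker's risk for a linear model with noise variance $\tr(\cI^{-1})$. Thus ignorance of the link, the noise law and the predictor law costs nothing, even in the leading constant.
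\end{abstract}

\section{Introduction}

Let $X$ be a centered random element of $L^2(S)$, $S=[0,1]$, with covariance operator $C$. The functional single-index model is
\begin{equation}\label{sim}
Y=g(\langle X,\beta^*\rangle)+\epsilon ,
\end{equation}
where the link $g$ is unknown. For Gaussian $X$, Balasubramanian, M\"uller and Sriperumbudur (2022) derived from Stein's identity that $\E[YX]=\vartheta C\beta^*$ with $\vartheta=\E g'(\langle X,\beta^*\rangle)$. Penalized least squares in a reproducing kernel Hilbert space (RKHS) therefore estimates the direction of $\beta^*$ if $\vartheta\ne0$. They left the theory for non-Gaussian predictors open.

A finer analysis of least squares cannot supply this theory. Suppose that $X$ has i.i.d.\ standardized scores $Z_j$, that $\langle X,\beta^*\rangle=\sum_j\theta_jZ_j$ with $\sum_j\theta_j^2=1$, and that $g(u)=u^3$. Then
\[
\E[YZ_j]=3\theta_j+(\E Z_1^4-3)\theta_j^3 .
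\]
For uniform scores, least squares thus targets the wrong direction unless all non-zero $|\theta_j|$ are equal. The question is whether another estimator can do for non-Gaussian predictors what least squares does in the linear model. We study it in the larger model
\begin{equation}\label{model}
Y\mid X\ \sim\ Q\big(\cdot\mid\langle X,\beta_1^*\rangle,\dots,\langle X,\beta_k^*\rangle\big),
\end{equation}
where $Q$ is any Markov kernel from $\R^k$ to $\R$. This includes \eqref{sim}, generalized functional linear models and functional sufficient dimension reduction. Given $n$ i.i.d.\ observations, the target is the span of $B^*=(\beta_1^*,\dots,\beta_k^*)$. Both $Q$ and the law of $X$ are unknown.

\subsection{Main contributions}

\textit{Methodology:} Take two independent observations, with true index vectors $U_1,U_2$. Given $U_1=U_2$, the predictors are exchangeable and independent of the responses. Informally, for every bounded $\psi$,
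\begin{equation}\label{stein}
\E\big[\psi(Y_1,U_1)\,\delta_0(U_1-U_2)\,(X_1-X_2)\big]=0 ,
\end{equation}
where $\delta_0$ is the Dirac mass. We use this in place of the Gaussian Stein identity. It involves neither the link nor a score function of $X$. When it is differentiated in the index, all derivatives can be placed on the distribution of the index, so the link need not be smooth. For functional data that distribution is smooth under weak conditions, because the index is a sum of infinitely many scores. We show that finitely many functions $\psi$ make the linearization of \eqref{stein} well conditioned simultaneously in all directions of the infinite-dimensional parameter space (Lemma~\ref{local}).

\medskip\noindent\textit{Theory:} Let $T$ be the integral operator of the reproducing kernel, and let the eigenvalues of $T^{1/2}CT^{1/2}$ be of order $j^{-b}$, $b>1$.

\begin{result}[Informal]
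Let $X$ have i.i.d.\ scores with an unknown, possibly discontinuous, density, and let the index space be generic.

(i) For every $Q$ that depends on all $k$ indices, the index space can be estimated in polynomial time at the minimax rates of functional linear regression.

(ii) If $Q$ has average Fisher information $\cI$ and the eigenvalues are $\bar\zeta j^{-b}(1+o(1))$, the local minimax prediction risk over an RKHS ball of radius $R$ is asymptotic to
\begin{equation}\label{pinsker}
\mathsf P_n=\frac b{b+2}\left[\frac{(b+1)(b+2)}{b}\,\bar\zeta R^2\right]^{\frac1{b+1}}\left[\frac{\tr(\cI^{-1})}n\right]^{\frac b{b+1}} .
\end{equation}
The estimator knows neither $Q$ nor the law of $X$. The lower bound holds even when both are known.
\end{result}

Part (i) also covers predictors with dependent scores, such as $t$-processes and mixtures of Gaussian processes.

\subsection{Related works}

Minimax rates in the functional linear model are due to Hall and Horowitz (2007), Yuan and Cai (2010) and Cai and Yuan (2012). Meister (2011) obtained the constant of Pinsker (1980) in that model. Dou, Pollard and Zhou (2012) found the rates for a known exponential family. Gupta, Sivananthan and Sriperumbudur (2024) sharpened the rates of Balasubramanian et al.\ (2022) to optimal ones, again for Gaussian $X$ and $\vartheta\neq0$ in the single-index case.

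For unknown H\"older links, Chen, Hall and M\"uller (2011) proved polynomial rates without addressing optimality. Huang and Wang (2022) obtained minimax rates in \eqref{sim} using principal components, estimating equations and local linear smoothing. Jiang et al.\ (2020) studied semiparametric estimating equations based on splines and kernel regression. Chen et al.\ (2023) proved that functional sliced inverse regression is rate-optimal under linearity and coverage conditions. Linearity typically fails for independent non-Gaussian scores, and coverage fails for even links under symmetric designs. We know of no earlier result that gives optimal rates for non-Gaussian predictors and arbitrary $Q$, or the exact constant for non-Gaussian predictors and unknown $Q$.

Several ingredients come from multivariate statistics. Identity \eqref{stein} is a density-weighted member of the family of estimating equations of Ma and Zhu (2012). Density weighting and pairwise differencing go back to Powell, Stock and Stoker (1989) and Ahn and Powell (1993), and series approximation of optimal instruments to Newey (1990). Lemma~\ref{global} is a stable version of an identifiability argument in Cook (1998). The route to Pinsker's bound through the van Trees inequality is that of Belitser and Levit (1995). Earlier non-Gaussian Stein methods for index models use a known score function (Yang, Balasubramanian and Liu, 2017) or retain a bias governed by the distance to normality (Goldstein and Wei, 2019).

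\subsection{Organization}

Section~\ref{sec:method} defines the estimator, and Section~\ref{sec:main} gives its rates. Section~\ref{sec:ex} verifies the assumptions for concrete processes. Section~\ref{sec:sharp} gives the exact risk. Proofs are in Section~\ref{sec:proofs} and standard tools in Appendix~\ref{app}.

\subsection{Notations}

Let $\|v\|_C^2=\E\langle X,v\rangle^2$, and let $\HH$ be the completion of $L^2(S)$ in this norm. For $v\in\HH$, $\langle X,v\rangle$ is a mean-square limit. Orthogonality refers to $\HH$ unless stated otherwise. For a tuple $B=(\beta_1,\dots,\beta_k)$, put $U_B=(\langle X,\beta_i\rangle)_{i\le k}$. Squared norms of tuples are summed over components, and $BA$ is the product of the row $B$ with a $k\times k$ matrix $A$. We write $|\cdot|$ for Euclidean and Frobenius norms, $J^+$ for a pseudo-inverse, and $O$ for an orthogonal matrix. The notation $x\lesssim_p y$ means $x=O_P(y)$. The law of $X$ and the kernel $Q$ are fixed as $n\to\infty$, and constants may depend on them.

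\section{Methodology}\label{sec:method}

Let $\cH$ be a separable Hilbert space with a continuous injection $\mathfrak I:\cH\to L^2(S)$. It may be an RKHS or $L^2(S)$ itself. The operator $\Lambda=\mathfrak I^*C\mathfrak I$ on $\cH$ has the same non-zero eigenvalues as $T^{1/2}CT^{1/2}$, where $T=\mathfrak I\mathfrak I^*$. Denote its eigenpairs by $(\zeta_j,\phi_j)$, in decreasing order.

Fix $\chi\in C_c^\infty(\R^k)$ equal to one near the origin. Our instruments are
\[
\psi_l(y,u)=\mathbf 1\{y\le q_l\}\,w_l(u),\qquad l\ge1 .
\]
Here $(q_l,w_l)$ runs through all pairs of a rational number and a monomial times $\chi(u/j)$, $j\in\mathbb N$, rescaled so that $\|w_l\|_{C^2}\le2^{-l}$.

Fix $0<\gamma<1/(2k+6)$, and put $\tau=n^\gamma$ and $L=\lceil\log_2n\rceil$. Replace the Dirac mass by
\[
K_\tau(u)=\prod_{i\le k}\frac{\sin(\tau u_i)}{\pi u_i}=(2\pi)^{-k}\int_{[-\tau,\tau]^k}e^{\mathrm it\cdot u}\,dt .
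\]
For a batch of $N$ observations, the empirical version of \eqref{stein} is the linear functional
\begin{equation}\label{ustat}
\hat\Psi_l(B)[v]=\frac1{N(N-1)}\sum_{s\ne t}\psi_l(Y_s,U_{B,s})\,K_\tau(U_{B,s}-U_{B,t})\,\langle X_s-X_t,v\rangle .
\end{equation}
Split the sample into $L+3$ small batches of size $n'=\lfloor n/\log^2n\rfloor$ and one large batch containing the rest.

\begin{enumerate}
\item \emph{Sieve.} From the first batch compute the empirical version $\hat\Lambda$ of $\Lambda$ and its eigenpairs $(\hat\zeta_j,\hat\phi_j)$. Let $\cV=\spn(\hat\phi_1,\dots,\hat\phi_m)$.

\item \emph{Pilot.} Put $\Phi(y)=(2^{-l}\mathbf 1\{y\le q_l\})_l\in\ell^2$. Fix a countable dense set of linearly independent $k$-tuples in $L^2(S)$. Fix also a countable set of piecewise linear maps $F$ from $\R^k$ to the unit ball of $\ell^2$, each with finitely many non-zero coordinates, that is dense among the continuous maps for locally uniform convergence. Enumerate all pairs $(B,F)$. Among the first $n$ pairs, choose one minimizing $\sum_s\|\Phi(Y_s)-F(U_{B,s})\|^2$ over the second batch.

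\item \emph{Coordinates.} Use the empirical covariance of the third batch as an inner product. Project the pilot tuple onto $\cV$, and choose an orthonormal basis $e_1,\dots,e_m$ of $\cV$ whose first $k$ elements span the projection. For $x\in\R^{(m-k)\times k}$ let $B(x)=(e_i+\sum_{j>k}x_{ji}e_j)_{i\le k}$.

\item \emph{Gauss--Newton.} Let $\hat\cM(x)=(\hat\Psi_l(B(x))[e_j])_{l\le L,\,j\le m}$. Starting at $x_0=0$, iterate
\[
x_{t+1}=x_t-\big(\D\hat\cM(x_t)\big)^+\hat\cM(x_t),\qquad t=0,\dots,L .
\]
Use a new small batch for each $t<L$ and the large batch for $t=L$. Return $\hat B=B(x_{L+1})$ and $\hat\cS=\spn\hat B$.
\end{enumerate}

If a step is undefined, the output is arbitrary. With the pairs in Step 2 listed by description length, the procedure uses polynomially many inner products, function evaluations and matrix operations.

\section{Main results}\label{sec:main}

The assumptions are stated at an orthonormal reference tuple $B_0\in L^2(S)^k$, with $U=U_{B_0}$. The truth $B^*$ may equal $B_0$ or converge to it, which will give uniform statements.

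\begin{itemize}
\item[(A1)] $\E\|X\|^2<\infty$, $C$ is injective, and $\E\langle X,v\rangle^4\lesssim\|v\|_C^4$.

\item[(A2)] For each $r>0$ there is a $\|\cdot\|_C$-neighborhood of $B_0$ on which, uniformly in $B$, $t\in\R^k$ and unit vectors $v_i\in\HH$,
\[
\Big|\E\Big[e^{\mathrm it\cdot U_B}\prod_{i\le j}\langle X,v_i\rangle\Big]\Big|\lesssim(1+|t|)^{-r},\qquad j=0,1,2,3 .
\]

\item[(A3)] There is an open convex set $\Omega$ with $\P(U\in\Omega)=1$ such that each $u_0\in\Omega$ has a constant $\rho>0$ with the following property. Whenever $\Delta\in\HH^k$ and $(B_0,\Delta)$ is orthonormal, the law of $(U,U_\Delta)$ dominates $\rho$ times Lebesgue measure on a ball of radius $\rho$ centered at some point $(u_0,w_0)$.

\item[(A4)] When $B^*=B_0$, there is no $a\neq0$ such that $Y$ and $X$ are independent given the projection of $U$ onto $a^\perp$.
\end{itemize}

Conditions (A1)--(A3) do not involve $Q$, and are verified in Section~\ref{sec:ex}. Condition (A4) says that no index is redundant. For $k=1$ it says only that $Y$ is not independent of $X$.

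\begin{theorem}[Master theorem]\label{master}
Assume (A1)--(A4) and $\|B^*-B_0\|_C\to0$. Let $\cV$ be any space of dimension $m$ determined by the first batch, where $k<m\le n^{1/2-(k+3)\gamma}$. Suppose that $\bias:=\inf_{B\in\cV^k}\|B-B^*\|_C\to0$ in probability. Then there is a random matrix $A$, with $A^\top A\to I$ in probability, such that
\[
\|\hat B-B^*A\|_C\lesssim_p\bias+\sqrt{m/n}.
\]
More precisely, $A$ is measurable for the $\sigma$-field $\mathcal F$ of the small batches, and there is a random $\Xi\in\cV^k$ with
\begin{equation}\label{expansion}
\|\hat B-B^*A-\Xi\|_C\lesssim_p\bias+n^{-\gamma}\sqrt{m/n},\qquad
\E[\langle\Xi,V\rangle_C^2\mid\mathcal F]\lesssim\frac{\|V\|_C^2}n\quad(V\in\HH^k).
\end{equation}
\end{theorem}

This is the bias--variance bound of linear regression on $\cV$. To turn it into rates, define for $\nu\ge0$
\[
|B|_\nu^2=\sup_{J\ge1}J^{2b\nu}\sum_{i\le k}\sum_{j\ge J}\langle\beta_i,\phi_j\rangle_\cH^2,\qquad
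\Theta_n(\nu,R)=\{B:|B-B_0|_\nu\le R,\ \|B-B_0\|_C\le\eta_n\},
\]
where $R>0$ and $\eta_n\ge1/\log n$ is any sequence tending to zero. Note that $|B|_0=\|B\|_\cH$. For a space $\cS$ of dimension at most $k$, the prediction and estimation losses are
\[
\cL_C(\cS,B)=\inf_{B'\in\cS^k}\|B'-B\|_C^2,\qquad \cL_\cH(\cS,B)=\inf_{B'\in\cS^k}\|B'-B\|_\cH^2 .
\]

\begin{theorem}[Rates for arbitrary links]\label{rates}
Assume (A1)--(A4), $\zeta_j\asymp j^{-b}$ with $b>1$, and $|B_0|_\nu<\infty$. Take $m=\lceil n^{1/(1+b+2b\nu)}\rceil$ and
\begin{equation}\label{gamma}
0<\gamma<\frac{\min(1,b-1)}{6(k+1)(b+1)} .
\end{equation}
Then, uniformly over $B^*\in\Theta_n(\nu,R)$,
\begin{equation}\label{rate}
\cL_C(\hat\cS,B^*)\lesssim_p n^{-\frac{b+2b\nu}{1+b+2b\nu}},\qquad
\cL_\cH(\hat\cS,B^*)\lesssim_p n^{-\frac{2b\nu}{1+b+2b\nu}} .
\end{equation}
\end{theorem}

For lower bounds some noise is needed. Call $Q$ \emph{regular} if the following hold. It has densities $q(y|u)$ with respect to a $\sigma$-finite measure $dy$, and these are locally Lipschitz in $u$. The matrix $\iota(u)=\int\nabla q\nabla q^\top/q\,dy$ is locally bounded. Finally, $\E|\iota(U_B)|^2$ is bounded for $B$ near $B_0$.

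\begin{theorem}[Lower bound for each link and each predictor law]\label{lower}
Under the assumptions of Theorem~\ref{rates}, let $Q$ be regular. For each loss $\cL$ in \eqref{rate}, with corresponding rate $r_n$, there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\tilde\cS}\ \sup_{B^*\in\Theta_n(\nu,R)}\P\{\cL(\tilde\cS,B^*)\ge c\,r_n\}>0 .
\]
The infimum is over all estimators of dimension at most $k$, including those that use $Q$, $B_0$ and the law of $X$.
\end{theorem}

\begin{remark}
(i) If $\beta$ is in the range of $T^{1/2}(T^{1/2}CT^{1/2})^\nu$, then $|\beta|_\nu<\infty$. Thus \eqref{rate} extends the noncommutative rates of Balasubramanian et al.\ (2022, Theorem 3.3) and Gupta et al.\ (2024) to model \eqref{model}, for every $\nu$.

(ii) The choice $\cH=L^2(S)$ covers indices outside a given RKHS. Suppose that $T$ and $C$ share eigenfunctions, with eigenvalues of order $j^{-t}$ and $j^{-c}$, and that the indices are in the range of $T^\alpha$. Taking $b=c$ and $b\nu=\alpha t$ gives the $L^2$ error $n^{-\alpha t/(1+c+2\alpha t)}$. If instead the principal component coefficients are $O(j^{-s})$, $s>1/2$, the squared error is $n^{-(2s-1)/(c+2s)}$. This is the rate of Chen et al.\ (2023), without linearity or coverage.

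(iii) By a subsequence argument, \eqref{rate} is also uniform over any $\|\cdot\|_C$-compact set of orthonormal tuples on which $|\cdot|_\nu$ is bounded and (A2)--(A4) hold at each point.

(iv) The results are asymptotic. The sample size from which the pilot is accurate depends on $Q$ and the law of $X$, and may be very large. The proofs use only its consistency, so any consistent pilot can replace it. We treat $k$, $b$, $\nu$ and, in Section~\ref{sec:sharp}, $R$ as known.
\end{remark}

\section{Interpreting the conditions on the predictor}\label{sec:ex}

Condition (A2) is the Fourier form of integration by parts with respect to the index, with weights that the statistician need not know. Condition (A3) says that the other linear functionals of $X$ still vary once the index is fixed. For the exact constant we need one more condition.

\begin{itemize}
\item[(A5)] For finite orthonormal systems $(v_i)$ and matrices $t=(t_{ij})$, $\ \Var\big(\sum_{i,j}t_{ij}\langle X,v_i\rangle\langle X,v_j\rangle\big)\lesssim|t|^2$.
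\end{itemize}

\begin{proposition}\label{examples}
(i) Let $X=\sum_j\alpha_jZ_j\varphi_j$, where $(\varphi_j)$ is an orthonormal basis of $L^2(S)$, $\alpha_j>0$ and $\sum_j\alpha_j^2<\infty$. Let the $Z_j$ be i.i.d.\ with mean zero, variance one and finite fourth moment. Suppose that their density has bounded variation, is positive and continuous on an open interval, and vanishes elsewhere. If no non-zero element of $\spn B_0$ is a finite linear combination of the $\varphi_j$, then (A1)--(A3) and (A5) hold.

(ii) Assume (A1). Suppose that, given a random element $\omega$, $X$ is Gaussian with covariance at least $\kappa(\omega)C$, where $\kappa>0$ has all negative moments. Then (A2) and (A3) hold for every $B_0$.
\end{proposition}

\begin{remark}
Part (i) includes uniform, Laplace and centered exponential scores, and Student scores with more than four degrees of freedom. Uniform scores are those simulated by Balasubramanian et al.\ (2022). The condition on $B_0$ holds for all tuples outside a meagre set. It is here that infinite dimension helps: with finitely many uniform scores the index has only limited smoothness. Part (ii) includes Gaussian processes and $t$-processes with more than four degrees of freedom. It also includes every sum $X=X'+X''$ satisfying (A1) in which $X'$ is Gaussian, independent of $X''$, and has covariance at least a positive multiple of $C$.
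\end{remark}

\section{Consequences for prediction error: the exact constant}\label{sec:sharp}

Let $Q$ be regular and put $\cI=\E\,\iota(U)$. The proof below shows that (A4) makes $\cI$ invertible. We add one step to the estimator. Take $\gamma$ as in \eqref{gamma} and $m=\lceil n^{1/(b+1)+\gamma}\rceil$. Split the sample into two parts of size $n_1=\lfloor n/\log n\rfloor$ and a remainder.

From the first part compute $\hat B$ and $(\hat\zeta_j,\hat\phi_j)$ as in Section~\ref{sec:method}, and put $\hat v_j=\hat\zeta_j^{-1/2}\hat\phi_j$. For independent observations $1,2$ write $\psi_{l,s}=\psi_l(Y_s,U_{B,s})$ and $K_{12}=K_\tau(U_{B,1}-U_{B,2})$, and let $\E_2$ integrate out observation $2$. Define
\begin{equation}\label{aomega}
a_l(B)=\E[K_{12}\nabla\psi_{l,1}+2\psi_{l,1}\nabla K_{12}]\in\R^k,\qquad
h_l=\E_2[(\psi_{l,1}-\psi_{l,2})K_{12}],\qquad \omega_{ll'}(B)=\E[h_lh_{l'}].
\end{equation}
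From the second part, estimate the $L\times k$ matrix $a(\hat B)$ and the $L\times L$ matrix $\omega(\hat B)$ by the corresponding U-statistics $\hat a$ and $\hat\omega$, of orders two and three. Let $c\in\R^{L\times k}$ attain
\[
\hat\sigma^2=\min\big\{\tr(c^\top\hat\omega c)+|c|^2/\log n:\ c^\top\hat a=I\big\}.
\]
Put $f_j=1$ for $j\le L$ and $f_j=(1-\mu\hat\zeta_j^{-1/2})_+$ for $L<j\le m$, where $\mu\ge0$ minimizes
\begin{equation}\label{crit}
R^2\mu^2+\frac{\hat\sigma^2}n\sum_{j\le m}f_j^2 .
\end{equation}
Finally, with $\hat\Psi_l$ computed from the remainder, let $\hat\cS^\sharp$ be the span of
\begin{equation}\label{sharpest}
\hat\beta_i^\sharp=\mathsf F\Big(\hat\beta_i-\sum_{j\le m}\hat v_j\sum_{l\le L}c_{li}\hat\Psi_l(\hat B)[\hat v_j]\Big),\quad i\le k,\qquad
\mathsf F=\sum_{j\le m}f_j\,\hat\phi_j\otimes_\cH\hat\phi_j .
\end{equation}

\begin{theorem}[Exact minimax risk]\label{sharp}
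Assume (A1)--(A5), $B_0\in\cH^k$, and $j^b\zeta_j\to\bar\zeta\in(0,\infty)$ with $b>1$. Let $Q$ be regular, let $\mathsf P_n$ be as in \eqref{pinsker}, and put
\[
\mathcal R_{n,M}(\tilde\cS)=\sup_{B^*\in\Theta_n(0,R)}\E\min\{\cL_C(\tilde\cS,B^*)/\mathsf P_n,\ M\}.
\]
Then, with the infimum as in Theorem~\ref{lower},
\[
\lim_{M\to\infty}\liminf_{n\to\infty}\inf_{\tilde\cS}\mathcal R_{n,M}(\tilde\cS)=\lim_{M\to\infty}\limsup_{n\to\infty}\mathcal R_{n,M}(\hat\cS^\sharp)=1 .
\]
\end{theorem}

\begin{remark}
(i) In \eqref{sim} with independent $N(0,\sigma^2)$ noise, the effective noise variance is $\sigma^2/\E g'(U)^2$. The difficulty is thus governed by $\E g'(U)^2$ and not by $\vartheta^2=(\E g'(U))^2$. For example, the quadratic link has $\vartheta=0$, yet it is exactly as hard as a linear model with noise variance $\sigma^2/4$.

(ii) In finite dimension an unknown link generally reduces the information about the index, unless $\E[X\mid U]$ is linear. Here the corresponding corrections are Hilbert--Schmidt operators; see \eqref{HS}. They are negligible because the risk is spread over a growing number of coordinates.
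\end{remark}

\section{Proofs}\label{sec:proofs}

Fix $r=k+1/\gamma>k+2$. Let $\cN$ be a small neighborhood of the orbit $\{B_0O\}$ on which (A2) holds with this $r$. For $B\in\cN$, let $p$ be the density of $U_B$ and put $p_\xi(u)=p(u)\E[\xi\mid U_B=u]$. If $\xi$ is one of the products in (A2), including $\xi=1$, Fourier inversion gives, uniformly,
\begin{equation}\label{smooth}
\|p_\xi\|_{C^2}+\|K_\tau*p_\xi\|_{C^2}\lesssim1,\qquad \|K_\tau*p_\xi-p_\xi\|_{C^2}\to0\quad(\tau\to\infty).
\end{equation}
For any square-integrable $\xi$, Plancherel's theorem and Jensen's inequality give
\begin{equation}\label{plancherel}
\|K_\tau*p_\xi\|_{L^2}^2\le\|p_\xi\|_{L^2}^2\le\|p\|_\infty\E\xi^2 .
\end{equation}
Put $g_l(u)=Q((-\infty,q_l]\mid u)$ and $G=(2^{-l}g_l)_l$. Given $v$ and $\Delta=(\delta_1,\dots,\delta_k)$, we write $V=\langle X,v\rangle$ and $W=U_\Delta$.

\subsection{Properties of the pairwise statistic}

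Let $\Psi_l^\tau=\E\hat\Psi_l$. Its derivative in $B$ in the direction $\Delta$ is
\begin{equation}\label{jac}
\D\Psi_l^\tau(B)[\Delta,v]=\E\big[\{K_{12}\nabla\psi_{l,1}\cdot W_1+\psi_{l,1}\nabla K_{12}\cdot(W_1-W_2)\}(V_1-V_2)\big].
\end{equation}
Norms of multilinear forms are taken with respect to $\|\cdot\|_C$.

\begin{lemma}\label{basic}
The limit $\Psi_l^\infty=\lim_{\tau\to\infty}\Psi_l^\tau$ exists on $\cN$. Uniformly in $B\in\cN$ and $\tau\ge1$:
\begin{itemize}
\item[(i)] $\|\D^j\Psi_l^\tau\|\lesssim2^{-l}$ and $\|\D^j(\Psi_l^\tau-\Psi_l^\infty)\|\lesssim2^{-l}\tau^{k+j-r}$ for $j=0,1,2$ and all $B^*$.
\item[(ii)] $\Psi_l^\infty(B)=0$ if $B=B^*A$ with $A$ invertible.
\item[(iii)] As $B^*\to B_0$, $\D\Psi_l^\tau(B)$ converges in norm to its value under $B^*=B_0$.
\item[(iv)] If $\tau^{2k}\le N$ and $\|v\|_C=\|\Delta\|_C=1$, then $\Var\hat\Psi_l(B)[v]\lesssim4^{-l}/N$ and $\Var\D\hat\Psi_l(B)[\Delta,v]\lesssim4^{-l}\tau^{2k+2}/N$.
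\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
\Psi_l^\tau(B)[v]=(2\pi)^{-k}\int_{[-\tau,\tau]^k}\E\big[g_l(U_{B^*,1})\,w_l(U_{B,1})\,e^{\mathrm it\cdot(U_{B,1}-U_{B,2})}(V_1-V_2)\big]\,dt .
\]
Differentiate $j\le2$ times in $B$. This does not involve $g_l$. The integrand becomes a finite sum of terms, each a monomial in $t$ of degree at most $j$, times an expectation over observation 1, times an expectation over observation 2. The first expectation is $O(2^{-l})$ by (A1). The second is $O((1+|t|)^{-r})$ by (A2). Integration in $t$ proves (i).

For $j=1$, replacing $B^*$ by $B_0$ changes the first expectation by $O(\|g_l(U_{B^*})-g_l(U)\|_{L^2(\P)})$, by H\"older's inequality and (A1). Lemma~\ref{lusin} then gives (iii).

By \eqref{smooth}, $\Psi_l^\infty(B)[v]=\E[\psi_l(Y,U_B)p(U_B)(V-\E[V\mid U_B])]$. This vanishes when $Y$ and $X$ are independent given $U_B$, which proves (ii).

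For (iv), write $\psi=\psi_l(Y,U_B)$. The symmetrized kernel of \eqref{ustat} is $\frac12(\psi_1-\psi_2)K_{12}(V_1-V_2)$, and its second moment is $O(4^{-l}\tau^{2k})$. Twice its conditional mean given one observation is
\[
\psi V\,(K_\tau*p)-\psi\,(K_\tau*p_V)-V\,(K_\tau*p_\psi)+K_\tau*p_{\psi V},
\]
with the convolutions evaluated at $U_B$. Each term has second moment $O(4^{-l})$ by \eqref{smooth} and \eqref{plancherel}. For instance, the third has second moment $\int p_{V^2}(K_\tau*p_\psi)^2$, and $p_{V^2}$ is bounded. The kernel in \eqref{jac} has second moment $O(4^{-l}\tau^{2k+2})$ by (A1). Now apply Lemma~\ref{hoeffding}.
\end{proof}

\subsection{Identification}

We use (A4) in the following form:
\begin{equation}\label{nondeg}
\text{there is no $a\ne0$ with $\partial_aG=0$ on $\Omega$ in the sense of distributions.}
\end{equation}
Indeed, since $\Omega$ is convex, such an $a$ would make every $g_l$ a function of the projection onto $a^\perp$, almost everywhere on $\Omega$. The $g_l$ determine $Q$, so (A4) would fail.

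\begin{lemma}[Global identification]\label{global}
Let $B_n$ be orthonormal tuples and $F_n$ bounded measurable maps with $\E\|G(U)-F_n(U_{B_n})\|^2\to0$. Then $\min_O\|B_n-B_0O\|_C\to0$.
\end{lemma}

\begin{proof}
Choose $\Delta_n$ so that $(B_0,\Delta_n)$ is orthonormal and its span contains $B_n$. Then $U_{B_n}=\Pi_n(U,U_{\Delta_n})$ for a $k\times2k$ matrix $\Pi_n$ with orthonormal rows. It suffices to show that every limit point $\Pi$ has kernel $\{0\}\times\R^k$. Suppose instead that $d=(a,a')\in\ker\Pi$ with $a\neq0$. Along the subsequence, $d_n=(I-\Pi_n^\top\Pi_n)d$ lies in $\ker\Pi_n$ and tends to $d$.

Fix $u_0\in\Omega$, and let $(u_0,w_n)$ be the centers given by (A3). Put $\chi_n(u,w)=\chi'(u)\chi''(w-w_n)$, where $\chi'$ and $\chi''$ are test functions supported within $\rho/2$ of $u_0$ and $0$, and $\int\chi''=1$. The function $F_n\circ\Pi_n$ is constant along $d_n$. Hence, by Cauchy--Schwarz and (A3),
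\[
\iint G(u)\,\partial_{d_n}\chi_n=\iint\{G(u)-F_n(\Pi_n(u,w))\}\,\partial_{d_n}\chi_n\to0 .
\]
The left side tends to $\int G\,\partial_a\chi'$. So $\partial_aG=0$ near every $u_0\in\Omega$, contradicting \eqref{nondeg}.
\end{proof}

\begin{lemma}[Uniform local identification]\label{local}
Let $B^*=B_0$. There is a finite $L_0$ such that, for all $O$ and all $\Delta\in\HH^k$ with components orthogonal to $\spn B_0$,
\[
\sum_{l\le L_0}\sum_{i\le k}\big(\D\Psi_l^\infty(B_0O)[\Delta,\delta_i]\big)^2\gtrsim\|\Delta\|_C^4 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $O_n\to O$ and such tuples $\Delta_n$ of norm one with $\D\Psi_l^\infty(B_0O_n)[\Delta_n,\delta_{n,i}]\to0$ for every $l$ and $i$. By Lemma~\ref{basic}(i) we may replace $O_n$ by $O$. The assumptions are unchanged when $B_0$ and the argument of $Q$ are rotated together, so we may take $O=I$.

In \eqref{jac}, integrate out observation 2 and let $\tau\to\infty$, using \eqref{smooth}. Since $Y$ and $X$ are independent given $U$, the two terms become
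\[
\int g_l\,\nabla w_l\cdot(p\,p_{WV}-p_Wp_V)\quad\text{and}\quad
\int g_lw_l\,\big(p_{WV}\cdot\nabla p-p_W\cdot\nabla p_V-p_V\dv p_W+p\dv p_{WV}\big).
\]
Their sum is $\int g_l\dv\{w_l(p\,p_{WV}-p_Wp_V)\}$. Thus, with $W_n=U_{\Delta_n}$,
\begin{equation}\label{div}
\D\Psi_l^\infty(B_0)[\Delta_n,\delta_{n,i}]=\int g_l\dv(w_l\Gamma_n^{(i)}),\qquad \Gamma_n(u)=p(u)^2\Cov(W_n\mid U=u),
\end{equation}
where $\Gamma_n^{(i)}$ is the $i$th column of $\Gamma_n$.

Let $\Sigma_n=\Cov(W_n)$, which has trace one. We claim that
\begin{equation}\label{sandwich}
c_1(u)\Sigma_n\preceq\Gamma_n(u)\preceq c_2\Sigma_n\qquad(u\in\Omega),
\end{equation}
with $c_1(u)>0$ and $c_2$ independent of $n$. It is enough to bound $p(u)^2\Var(V\mid U=u)$ for unit vectors $v\perp\spn B_0$. The upper bound follows from \eqref{smooth}. For the lower bound at $u_0$, complete $v$ to a tuple as in (A3) and integrate out the other components. For almost every $u$ near $u_0$, the measure $\pi_u=p(u)\P(V\in\cdot\mid U=u)$ then dominates a fixed multiple of Lebesgue measure on an interval of fixed length. Hence
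\[
p(u)^2\Var(V\mid U=u)=\tfrac12\iint(s-s')^2\,\pi_u(ds)\,\pi_u(ds')
\]
is bounded below there, and also at $u_0$ by continuity. This proves \eqref{sandwich}.

By \eqref{smooth}, the $\Gamma_n$ are bounded in $C^2$. Along a subsequence, $\Gamma_n\to\Gamma$ locally in $C^1$ and $\Sigma_n\to\Sigma\neq0$. Pass to the limit in \eqref{div}. Polynomials are dense in $C^1$ on compact sets, and each rational is paired with every cut-off monomial. Therefore
\[
\int G\,\dv(\Gamma\mathbf w)=0\qquad\text{for all }\mathbf w\in C_c^1(\R^k;\R^k).
\]
By \eqref{sandwich}, $\Gamma(u)$ has the same range as $\Sigma$ for every $u\in\Omega$, so $\Gamma^+$ is $C^1$ on $\Omega$. Take $a\neq0$ in this range and $\mathbf w=w\,\Gamma^+a$ with $w\in C_c^1(\Omega)$. Then $\int G\,\partial_aw=0$, contradicting \eqref{nondeg}.
\end{proof}

\subsection{Proof of Theorem~\ref{master}}

\subsubsection*{The starting point}

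Up to an additive constant, the expected pilot loss of $(B,F)$ is $\E\|G(U_{B^*})-F(U_B)\|^2$. By density and Lemma~\ref{lusin}, its minimum over the first $n$ pairs tends to zero. By Hoeffding's inequality and a union bound, the selected pair is within $O_P(\sqrt{\log n/n'})$ of the minimum. Lemmas~\ref{lusin} and~\ref{global} show that the pilot span is consistent.

Take an orthonormal basis of the sum of $\cV$ and the pilot span. By (A1), its empirical Gram matrix in the third batch differs from $I$ by $O_P(m/\sqrt{n'})=o_P(1)$ in Frobenius norm. Since $\bias=o_P(1)$, it follows that the Gram matrix of $e_1,\dots,e_m$ in $\HH$ is $I+o_P(1)$ in operator norm, and that $\|B(0)-B_0O\|_C=o_P(1)$ for a random $O$.

Project $B^*$ onto $\cV^k$ in $\HH$, and let $A$ be the inverse of the matrix of coefficients of this projection on $e_1,\dots,e_k$. Then $A=O+o_P(1)$. The projection multiplied by $A$ equals $B(x^*)$ for some $x^*$, and
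\[
|x^*|=o_P(1),\qquad \|B(x^*)-B^*A\|_C\lesssim\bias .
\]
We condition on the first three batches, on an event of probability tending to one on which these errors tend to zero deterministically.

\subsubsection*{The population equations}

Let $\cM=\E\hat\cM$ and $J=\D\cM(x^*)$. By Lemma~\ref{basic}(i) and (ii), $\D\cM$ is bounded and Lipschitz on a ball of fixed radius about $x^*$, and $|\cM(x^*)|\lesssim\bias+1/n$.

For any $x$, the tuple $\Delta=B(x)-B(0)$ has norm $(1+o(1))|x|$, and its projection on $\spn B_0$ has norm $o(1)|x|$. By Lemma~\ref{local} and Lemma~\ref{basic}(i) and (iii),
\[
|x|^4\lesssim\sum_{l\le L_0}\sum_{i\le k}\big(\D\Psi_l^\tau(B(x^*))[\Delta,\delta_i]\big)^2\lesssim|x|^2|Jx|^2 .
\]
The last step uses $\delta_i\in\cV$ and $L\ge L_0$. So the least singular value of $J$ is bounded below, independently of $m$.

\subsubsection*{The iteration}

Put $d_t=|x_t-x^*|$, $\hat J_t=\D\hat\cM(x_t)$, $\varepsilon_t=\hat\cM(x_t)-\cM(x_t)$ and $s_n=\log^2n\,\sqrt{m/n}$. Suppose $d_t\le\bar d$, a small constant. As the batch is new, Lemma~\ref{basic}(iv) gives, conditionally on the past,
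\[
\E|\varepsilon_t|^2\lesssim m/n',\qquad \E|\hat J_t-\D\cM(x_t)|^2\lesssim m^2\tau^{2k+2}/n'\lesssim n^{-4\gamma}\log^2n .
\]
Outside an event of probability $O(\log^{-2}n)$, we thus have $|\varepsilon_t|\le s_n$ and $|\hat J_t-\D\cM(x_t)|\le n^{-3\gamma/2}$. Then $\hat J_t$ is injective, $\|\hat J_t^+\|\lesssim1$, and $\|\hat J_t^+-J^+\|\lesssim d_t+n^{-3\gamma/2}$. Since
\[
x_{t+1}-x^*=\hat J_t^+\{\hat J_t(x_t-x^*)-\cM(x_t)-\varepsilon_t\},
\]
Taylor's formula yields
\begin{equation}\label{recursion}
|x_{t+1}-x^*+J^+\varepsilon_t|\lesssim(d_t+n^{-3\gamma/2})(d_t+s_n)+\bias+1/n .
\end{equation}
For small $\bar d$ and large $n$, this gives $d_{t+1}\le d_t/2+O(\bias+s_n)\le\bar d$. By induction and a union bound, with probability tending to one, \eqref{recursion} holds for all $t\le L$ and $d_L\lesssim\bias+s_n$.

As $s_n\le n^{-1/4}\log^2n$ and $\gamma<1/8$, the right side of \eqref{recursion} at $t=L$ is $O(\bias+n^{-\gamma}\sqrt{m/n})$. Define $\Xi=B(-J^+\varepsilon_L)-B(0)$ on the good event for the small batches, and $\Xi=0$ elsewhere. The large batch has size $n(1-o(1))$. So by Lemma~\ref{basic}(iv), for any array $z=(z_{lj})$, the conditional standard deviation of the centered variable $z\cdot\varepsilon_L$ is $O(n^{-1/2}\sum_l2^{-l}|z_{l\cdot}|)=O(n^{-1/2}|z|)$. This proves \eqref{expansion}. Summing over an orthonormal basis of $\cV^k$ gives $\|\Xi\|_C\lesssim_p\sqrt{m/n}$. \qed

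\subsection{Proof of Theorem~\ref{rates}}

It suffices to consider an arbitrary sequence $B^*\in\Theta_n(\nu,R)$. Put $\lambda=m^{-b}$ and $v_j=\zeta_j^{-1/2}\phi_j$, so that the $v_j$ are orthonormal in $\HH$. By (A1),
\[
\E\|(\Lambda+\lambda)^{-1/2}(\hat\Lambda-\Lambda)(\Lambda+\lambda)^{-1/2}\|_{HS}^2\le\frac1{n'}\E\Big(\sum_j\frac{\zeta_j}{\zeta_j+\lambda}\langle X,v_j\rangle^2\Big)^2\lesssim\frac{m^2}{n'} .
\]
Hence, with probability tending to one,
\begin{equation}\label{relative}
\big|\langle\hat\Lambda v,v\rangle_\cH-\|v\|_C^2\big|\le n^{-\gamma}(\|v\|_C^2+\lambda\|v\|_\cH^2)\qquad(v\in\cH).
\end{equation}
By the min--max principle, $\hat\zeta_j/\zeta_j\to1$ uniformly in $j\le m+1$. Let $\hat P_j$ be the $\cH$-projection onto the first $j$ empirical eigenfunctions. Applying \eqref{relative} on $\ker\hat P_j$ and on $\cV$ gives
\begin{equation}\label{sieve}
\|(I-\hat P_j)\Lambda^{1/2}\|\lesssim j^{-b/2}\quad(j\le m),\qquad \lambda\|v\|_\cH^2\lesssim\|v\|_C^2\quad(v\in\cV).
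\end{equation}

Let $s=1/2$ if $\nu<1/2$, and $s=\nu+1/2$ otherwise. Then $\|(I-\hat P_m)\Lambda^s\|\lesssim_p\lambda^s$. In the first case this is \eqref{sieve}. In the second, $x\mapsto x^s$ is Lipschitz on bounded sets, and so also in Hilbert--Schmidt norm. The norm is therefore at most
\[
\hat\zeta_{m+1}^s+\|\hat\Lambda^s-\Lambda^s\|_{HS}\lesssim_p\lambda^s+1/\sqrt{n'}\lesssim\lambda^s ,
\]
because $\lambda^{\nu+1/2}\asymp\sqrt{m/n}$.

Split the expansion of $\beta_i^*$ in the $\phi_j$ at $j=m$. This gives $\beta_i^*=\Lambda^sh+\beta'$, where $\|\beta'\|_\cH\lesssim\lambda^\nu$ and, summing over dyadic blocks, $\|h\|_\cH\lesssim\lambda^{\nu-s}$. Thus $\|(I-\hat P_m)B^*\|_\cH\lesssim_p\lambda^\nu$. By \eqref{sieve},
\[
\bias\le\|(I-\hat P_m)B^*\|_C\lesssim_p\lambda^{\nu+1/2}.
\]
Theorem~\ref{master} now gives $\|\hat B-B^*A\|_C\lesssim_p\lambda^{\nu+1/2}$. Applying the second part of \eqref{sieve} to $\hat B-\hat P_mB^*A$ gives $\|\hat B-B^*A\|_\cH\lesssim_p\lambda^\nu$. Multiplication by $A^{-1}$ proves \eqref{rate}. \qed

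\subsection{Proof of Theorem~\ref{lower}}\label{sec:lower}

We first convert a subspace into a tuple. Consider parameters $B=B_0+\Delta$ with $\delta_i=\sum_{j>j_n}\theta_{ij}v_j$, where $j_n\to\infty$, $\|\Delta\|_C\to0$ and $\|\Delta\|_\cH\lesssim1$. Let $E$ be the projection of $B_0$ onto $v_1,\dots,v_{j_n}$, so that $E\to B_0$. Write $[E,B]$ for the matrix of inner products in $\HH$. The matrix $\Sigma=[E,B]=[E,B_0]$ is known and tends to $I$.

Given $\tilde\cS$, let $\check B$ be the element of $\tilde\cS^k$ with $[E,\check B]=\Sigma$, or $B_0$ if there is none. If $B+Z\in\tilde\cS^k$ and $\|Z\|_C$ is below a small constant, then
\[
\check B-B=(Z-B\Sigma^{-1}[E,Z])(I+\Sigma^{-1}[E,Z])^{-1}.
\]
The map $Z\mapsto Z-B_0[B_0,Z]$ is an orthogonal projection. Therefore
\begin{equation}\label{convert}
\|\check B-B\|_C^2\le(1+o(1))\,\cL_C(\tilde\cS,B),\qquad \|\check B-B\|_\cH^2\lesssim\cL_\cH(\tilde\cS,B),
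\end{equation}
the first whenever $\cL_C=o(1)$, and the second whenever $\cL_\cH$ is below a small constant.

Give the $\theta_{ij}$ independent smooth compactly supported priors with Fisher informations $J_{ij}$. Regularity and Fubini's theorem give $\int\nabla q\,dy=0$ for almost every $u$. As $U_B$ has a density, the scores are centered. Lemma~\ref{vantrees}, applied conditionally on the other coordinates, and Jensen's inequality give for any estimator
\begin{equation}\label{vt}
\E(\hat\theta_{ij}-\theta_{ij})^2\ge\frac1{nI_{ij}+J_{ij}},\qquad I_{ij}=\E[\iota_{ii}(U_B)\langle X,v_j\rangle^2]\lesssim1 .
\end{equation}
These expectations include the prior.

Now perturb only $\beta_1$, with $\theta_{1j}=\epsilon z_j/\sqrt n$ for $m<j\le2m$. The $z_j$ are i.i.d.\ on $[-1,1]$ with finite Fisher information. For small $\epsilon$ and large $n$, the prior is supported in $\Theta_n(\nu,R)$. Let $\hat\theta_{1j}$ be the corresponding coordinate of $\check B-B_0$, clipped to $[-\epsilon/\sqrt n,\epsilon/\sqrt n]$.

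The sum $\sum_j(\hat\theta_{1j}-\theta_{1j})^2$ is at most $4\epsilon^2m/n$, and its mean is $\gtrsim m/n$ by \eqref{vt}. So it is $\gtrsim m/n$ with probability bounded away from zero. It is also bounded by both $\|\check B-B\|_C^2$ and $\zeta_{m+1}\|\check B-B\|_\cH^2$. The claim follows from \eqref{convert}. \qed

\subsection{Proof of Proposition~\ref{examples}}

\subsubsection*{Part (i)}

Conditions (A1) and (A5) follow by expanding fourth moments of independent variables.

For (A2), write $U=\sum_j\theta_jZ_j$ with $\theta_j\in\R^k$. The condition on $B_0$ says that every tail of $(\theta_j)$ spans $\R^k$. Given an integer $r$, choose $r+3$ disjoint blocks of $k$ indices, each giving a basis of $\R^k$. For $B$ near $B_0$ and every $t$, each block contains a $j$ with $|t\cdot\theta_j(B)|\gtrsim|t|$. Bounded variation gives $|\E e^{\mathrm isZ_1}|\lesssim(1+|s|)^{-1}$.

Write each $\langle X,v_i\rangle$ as a combination of the scores in the blocks plus an independent remainder, and expand the product in (A2). There are boundedly many terms, and each involves scores from at most three blocks. By independence, each of $r$ other blocks contributes a factor $O((1+|t|)^{-1})$. The remaining factor is bounded by (A1). This proves (A2).

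For (A3), let $\Omega$ be the set of finite sums $\sum_j\theta_jz_j$ with each $z_j$ in the interval of positivity, which contains $0$. This set is open and convex, and $U\in\bar\Omega$ almost surely. As $U$ has a density, $\P(U\in\Omega)=1$.

Fix $u_0=\sum_j\theta_jz_j$, with $z_j=0$ for $j>N_0$. There are $h>0$ and $\pi\in(0,1)$ such that the score density is at least $\pi/(2h)$ on every $[z_j-h,z_j+h]$. We can therefore generate the scores as follows. Put each $j$ in a set $\cJ$ independently with probability $\pi$. Draw $Z_j$ uniformly from $[z_j-h,z_j+h]$ if $j\in\cJ$, and from the residual law otherwise.

Write $(U,U_\Delta)=\sum_jc_jZ_j$, so that $\sum_jc_jc_j^\top=I_{2k}$. For $N\ge N_0$, condition on $\{1,\dots,N\}\subset\cJ$, an event of probability $\pi^N$. Given also $\cJ$ and $(Z_j)_{j\notin\cJ}$, the vector $(U,U_\Delta)$ is log-concave, with covariance $h^2\Sigma_\cJ/3$ and mean $\sum_jc_jz_j+(R_1,R_2)$, where
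\[
\Sigma_\cJ=\sum_{j\in\cJ}c_jc_j^\top\preceq I,\qquad (R_1,R_2)=\sum_{j\notin\cJ}c_jZ_j .
\]
The Cauchy--Binet formula gives $\E\det\Sigma_\cJ\ge\pi^{2k}=:4\kappa_0$. Hence $\det\Sigma_\cJ\ge2\kappa_0$, and so $\Sigma_\cJ\succeq2\kappa_0I$, with probability at least $2\kappa_0$. By Lemma~\ref{lv}, the conditional density is then at least $\rho_1$ within distance $\rho_1$ of its mean. Here $\rho_1>0$ depends on neither $N$ nor $\Delta$.

For $j>N$, the variables $Z_j\mathbf 1\{j\notin\cJ\}$ are independent and centered, with variance at most one. So $\E|R_1|^2\le\sum_{j>N}|\theta_j|^2$ and $\E|R_2|^2\le k$. Choose $N$ and $M$, independently of $\Delta$, so that $|R_1|\le\rho_1/3$ and $|R_2|\le M$ outside an event of probability $\kappa_0$. Cover $\{|R_2|\le M\}$ by finitely many balls of radius $\rho_1/3$. With probability bounded below, all these events hold and $R_2$ lies in one particular ball. The density of $(U,U_\Delta)$ is thus bounded below on a ball of radius $\rho_1/3$ about some $(u_0,w_0)$. This proves (A3).

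\subsubsection*{Part (ii)}

Let $s^2=\Var(t\cdot U_B\mid\omega)\gtrsim\kappa|t|^2$ and $V_i=\langle X,v_i\rangle$. The Gaussian shift formula gives
\[
\E\Big[e^{\mathrm it\cdot U_B}\prod_iV_i\Bigm|\omega\Big]=\E[e^{\mathrm it\cdot U_B}\mid\omega]\ \E\Big[\prod_i\{V_i+\mathrm i\Cov(V_i,t\cdot U_B\mid\omega)\}\Bigm|\omega\Big].
\]
Its modulus is $\lesssim e^{-s^2/2}(1+s)^3\prod_i\E[V_i^2\mid\omega]^{1/2}\lesssim s^{-r}\prod_i\E[V_i^2\mid\omega]^{1/2}$. H\"older's inequality, (A1) and $\E\kappa^{-2r}<\infty$ give (A2).

By Markov's inequality, with probability at least $1/2$, both $1/\kappa$ and $\E[|(U,U_\Delta)|^2\mid\omega]$ are bounded by a constant independent of $\Delta$. On this event the conditional Gaussian density of $(U,U_\Delta)$ is bounded below on any fixed ball. So (A3) holds with $\Omega=\R^k$. \qed

\subsection{Proof of Theorem~\ref{sharp}}

If $z^\top\cI z=0$, then $\partial_zq=0$ almost everywhere on $\Omega$, since $p>0$ there. So $z=0$ by \eqref{nondeg}, and $\cI$ is invertible. Put
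\[
\sigma_*^2=\tr(\cI^{-1}),\qquad \varrho_n=n^{-\frac b{2(b+1)}},\qquad N_n=\Big[\frac{(b+1)(b+2)}b\,\frac{\bar\zeta R^2n}{\sigma_*^2}\Big]^{\frac1{b+1}} .
\]
Then $\mathsf P_n=\frac b{b+2}\sigma_*^2N_n/n\asymp\varrho_n^2$. By (A5), Cauchy--Schwarz and duality, every square-integrable variable $\xi$ satisfies
\begin{equation}\label{bessel}
\big\|(v,v')\mapsto\E[\xi\{\langle X,v\rangle\langle X,v'\rangle-\langle v,v'\rangle_C\}]\big\|_{HS}^2\lesssim\E\xi^2 .
\end{equation}
Bessel's inequality gives the same bound for the form $\E[\xi\langle X_1,v\rangle\langle X_2,v'\rangle]$.

For the upper bound, fix a sequence $B^*\in\Theta_n(0,R)$. By \eqref{gamma}, the present $m$ is admissible in Theorem~\ref{master} at sample size $n_1$. The bounds \eqref{relative} and \eqref{sieve} hold with the same proof. They show that the Gram matrix of the $\hat v_j$ in $\HH$ is $I+O(n^{-\gamma})$ in operator norm, and that $\|(I-\hat P_m)B^*\|_C\lesssim\varrho_nn^{-\gamma/2}$. With $B^\dagger=B^*A$ and $d=\hat B-B^\dagger$, Theorem~\ref{master} gives
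\begin{equation}\label{pilot}
\|d\|_C\lesssim_p\varrho_nn^{\gamma/2}\log n,\qquad \|d-\Xi\|_C\lesssim_p\varrho_nn^{-\gamma/3}.
\end{equation}

\subsubsection*{The selected instruments}

By Lemma~\ref{hoeffding},
\[
|\hat a-a(\hat B)|\lesssim_p\tau^{k+1}/\sqrt{n_1},\qquad |\hat\omega-\omega(\hat B)|\lesssim_p\tau^{2k}/\sqrt{n_1}=o(1/\log n).
\]
We claim that, with probability tending to one,
\begin{equation}\label{instr}
\tr(c^\top\omega(\hat B)c)+\frac{|c|^2}{2\log n}\le\hat\sigma^2\le\sigma_*^2+o_P(1).
\end{equation}
The first inequality follows from the bound on $\hat\omega$. For the second, $\hat B$ approaches the compact orbit of $B_0$, and $\sigma_*^2$ is invariant under rotation. Passing to subsequences and rotating, it suffices to treat deterministic $\hat B\to B_0$ and estimation errors tending to zero.

Here let $p$ be the density of $U$ and $p^n$ that of $U_{\hat B}$. By (A2) and dominated convergence, $p^n$ and $K_\tau*p^n$ tend to $p$ in $C^1$. Lemma~\ref{lusin} and integration by parts give, for fixed $l$,
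\[
a_l(\hat B)\to\E[p\nabla\psi_l+2\psi_l\nabla p]=\int g_l\nabla(w_lp^2)=-\E[p(U)\psi_l(Y,U)\,\dot\ell\,],\qquad \dot\ell=\frac{\nabla q}q(Y|U).
\]
The limiting expectations are taken under $B^*=B_0$.

Next, $h_l=\psi_l\,(K_\tau*p^n)-K_\tau*p^n_{\psi_l}$, evaluated at $(Y,U_{\hat B})$. By Lemma~\ref{lusin}, $\E[\psi_l\mid X]-(g_lw_l)(U_{\hat B})\to0$ in mean square. So \eqref{plancherel} gives $p^n_{\psi_l}\to pg_lw_l$ in $L^2(du)$. The same holds for $K_\tau*p^n_{\psi_l}$, since convolution with $K_\tau$ is a contraction that converges strongly to the identity. As $p^n$ is bounded, another use of Lemma~\ref{lusin} gives
\[
\omega_{ll'}(\hat B)\to\E[p(U)^2\Cov(\psi_l,\psi_{l'}\mid U)].
\]

The functions $p\psi_l$ span a dense subspace of $L^2$ of the law of $(Y,U)$. Choose a matrix $c^0$ with finitely many non-zero rows so that $p\sum_lc^0_{l\cdot}\psi_l$ is within $\epsilon$ of $-\cI^{-1}\dot\ell$ in this space. In the limit, $c^{0\top}\hat a=I+O(\epsilon)$ and $\tr(c^{0\top}\hat\omega c^0)\le\sigma_*^2+O(\epsilon)$. The matrix $c^0(\hat a^\top c^0)^{-1}$ is feasible. Letting $\epsilon\to0$ proves \eqref{instr}. In particular, $|c|^2\lesssim_p\log n$.

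\subsubsection*{Removing the pilot error}

Apply \eqref{bessel} and its two-sample version to each term of \eqref{jac}. The products $W_1V_1$ and $W_2V_2$ produce the coefficient in \eqref{aomega}, and we obtain
\begin{equation}\label{HS}
\D\Psi_l^\tau(B^\dagger)[\Delta,v]=\sum_ia_{li}(B^\dagger)\langle\delta_i,v\rangle_C+\langle H_l\Delta,v\rangle_C,\qquad \|H_l\|_{HS}\lesssim2^{-l}\tau^{k+1}.
\end{equation}
As $H_l$ is compact and $\HH$ is infinite-dimensional, $|a_l(B^\dagger)|\le\|\D\Psi_l^\tau(B^\dagger)\|$. So Lemma~\ref{basic}(i) also gives $\|H_l\|\lesssim2^{-l}$. The $H_l$ are $\mathcal F$-measurable. By \eqref{expansion} and \eqref{pilot},
\[
\Big(\sum_l\|H_ld\|_C^2\Big)^{1/2}\lesssim_p\frac{\tau^{k+1}}{\sqrt{n_1}}+\varrho_nn^{-\gamma/3}.
\]
Differentiating the integrand in \eqref{aomega} gives
\[
|\hat a-a(B^\dagger)|\,\|d\|_C\lesssim_p\Big(\frac{\tau^{k+1}}{\sqrt{n_1}}+\tau^{k+2}\|d\|_C\Big)\|d\|_C .
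\]
Condition \eqref{gamma} implies $(2k+2)\gamma<1/(b+1)$ and $(k+3)\gamma<1/4$, and we have $\varrho_n\le n^{-1/4}$. Hence the last two displays, as well as $\|d\|_C^2$ and $1/n$, are smaller than $\varrho_n$ by a power of $n$. Expand $\Psi_l^\tau$ about $B^\dagger$ and use Lemma~\ref{basic}(i) and (ii), \eqref{HS} and $c^\top\hat a=I$. This gives
\[
\sup_{\|v\|_C\le1}\Big|\sum_lc_{li}\Psi_l^\tau(\hat B)[v]-\langle d_i,v\rangle_C\Big|=o_P(\varrho_n).
\]
The bounds preceding \eqref{pilot} give $\sum_j\hat v_j\langle d_i,\hat v_j\rangle_C=\hat\beta_i-\hat P_m\beta_i^\dagger+o_P(\varrho_n)$ in $\HH$. They also show that $\mathsf F$ has norm at most $1+o(1)$ on $(\cV,\|\cdot\|_C)$. Substituting in \eqref{sharpest},
\begin{equation}\label{linear}
\hat\beta_i^\sharp-\beta_i^\dagger=-(I-\mathsf F)\beta_i^\dagger-\sum_jf_j\varepsilon_{ij}\hat v_j+o_P(\varrho_n),\qquad
\varepsilon_{ij}=\sum_lc_{li}(\hat\Psi_l-\Psi_l^\tau)(\hat B)[\hat v_j].
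\end{equation}

\subsubsection*{Bounding the variance and the bias}

Condition on the first two parts of the sample, so that the $\varepsilon_{ij}$ are centered. Fix $i$, and put $\psi=\sum_lc_{li}\psi_l$, $h=\sum_lc_{li}h_l$ and $t_j=\E_2[(\psi_1-\psi_2)K_{12}\langle X_2,\hat v_j\rangle]$, where the subscripts of $\psi$ now label observations. By Lemma~\ref{hoeffding},
\[
\E\varepsilon_{ij}^2\le\frac{1+o(1)}n\,\E\big(h\langle X_1,\hat v_j\rangle-t_j\big)^2+O(|c|^2\tau^{2k}/n^2).
\]
Bessel's inequality gives $\sum_jt_j^2\lesssim|c|^2\tau^{2k}$. Inequality \eqref{bessel} with $\xi=h^2\lesssim|c|^2\tau^{2k}$ gives
\[
\sum_jf_j^2\,\E[h^2\langle X_1,\hat v_j\rangle^2]\le(1+o(1))\,\E h^2\sum_jf_j^2+O(|c|^2\tau^{2k}\sqrt m).
\]
The last term is $o_P(n\varrho_n^2)$ because $(4k+1)\gamma<1/(b+1)$. The sum of $\E h^2$ over $i$ is $\tr(c^\top\omega(\hat B)c)\le\hat\sigma^2$. So the stochastic terms in \eqref{linear} have total conditional second moment at most
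\[
(1+o_P(1))\,\frac{\hat\sigma^2}n\sum_jf_j^2+o_P(\varrho_n^2).
\]

For the bias, $(1-f_j)^2\hat\zeta_j\le\mu^2$ for $j\le m$, and $m^{-b}=o(\varrho_n^2)$. By \eqref{relative},
\[
\|(I-\mathsf F)B^\dagger\|_C^2\le(1+o_P(1))\,\mu^2\|(I-\hat P_L)B^*\|_\cH^2+o_P(\varrho_n^2).
\]
The range of $\Lambda^{1/2}$ is dense in $\cH$, so \eqref{sieve} gives $\|(I-\hat P_L)B_0\|_\cH=o_P(1)$. Thus $\|(I-\hat P_L)B^*\|_\cH\le R+o_P(1)$.

The leading terms of \eqref{linear} therefore have conditional mean square at most $1+o_P(1)$ times the minimum of \eqref{crit}, plus $o_P(\varrho_n^2)$. Evaluate \eqref{crit} at $\mu^2=\bar\zeta N_n^{-b}$. By \eqref{instr}, its minimum is at most
\[
(1+o_P(1))\Big\{R^2\bar\zeta N_n^{-b}+\frac{\sigma_*^2N_n}n\int_0^1(1-x^{b/2})^2dx\Big\}=(1+o_P(1))\,\mathsf P_n,
\]
since the integral equals $b^2/\{(b+1)(b+2)\}$. Finally, $\cL_C(\hat\cS^\sharp,B^*)\le\|A^{-1}\|^2\|\hat B^\sharp-B^\dagger\|_C^2$, and $\|A^{-1}\|\to1$ in probability. Conditional Jensen's inequality and bounded convergence give $\limsup_n\mathcal R_{n,M}(\hat\cS^\sharp)\le1$ for every $M$.

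\subsubsection*{The lower bound}

Rotate so that $\cI$ is diagonal, and fix a small $\epsilon>0$. Let $z_{ij}$ be i.i.d.\ with a smooth compactly supported density, second moment at most $1-\epsilon$, and Fisher information at most $(1-2\epsilon)^{-1}$. A smoothly truncated Gaussian has these properties. In the construction of Section~\ref{sec:lower}, take
\[
\theta_{ij}=s_{ij}z_{ij},\qquad s_{ij}^2=\frac{(N_n/j)^{b/2}-1}{n\,\cI_{ii}},\qquad i\le k,\quad \epsilon N_n<j<N_n .
\]
The quantity $\|\Delta\|_\cH^2=\sum_{i,j}\theta_{ij}^2/\zeta_j$ is a sum of $O(N_n)$ independent terms of size $O(1/N_n)$. Its mean is at most
\[
(1-\epsilon+o(1))\,\frac{\sigma_*^2N_n^{b+1}}{n\bar\zeta}\int_0^1(x^{b/2}-x^b)\,dx=(1-\epsilon+o(1))R^2 .
\]
Also $\|\Delta\|_C^2\le M\mathsf P_n/4$ surely, for all $M$ above a constant depending on $\epsilon$. So the prior probability of $\Theta_n(0,R)$ tends to one.

By Lemma~\ref{lusin} and uniform integrability, $\E\iota_{ii}(U_B)\to\cI_{ii}$. By \eqref{bessel}, $\sum_j(I_{ij}-\E\iota_{ii}(U_B))^2\lesssim1$. Hence $I_{ij}\le\cI_{ii}/(1-2\epsilon)$ for all but boundedly many $j$. By \eqref{vt}, the Bayes risk of any estimator of $B$ in $\|\cdot\|_C^2$ is at least
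\[
(1-2\epsilon)\,\frac{\sigma_*^2}n\sum_{\epsilon N_n<j<N_n}\big\{1-(j/N_n)^{b/2}\big\}-O(1/n)\ge(1-O(\epsilon)-o(1))\,\mathsf P_n .
\]
Apply this to the projection of $\check B$ onto the ball of radius $\sqrt{M\mathsf P_n}/2$ about $B_0$. By \eqref{convert}, its squared error is at most $(1+o(1))\min\{\cL_C(\tilde\cS,B),M\mathsf P_n\}$. The prior mass outside $\Theta_n(0,R)$ therefore contributes $o(\mathsf P_n)$, and
\[
\liminf_{n\to\infty}\inf_{\tilde\cS}\mathcal R_{n,M}(\tilde\cS)\ge1-O(\epsilon).
\]
Let $M\to\infty$ and then $\epsilon\to0$. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Ahn, H. and Powell, J. L. (1993). Semiparametric estimation of censored selection models with a nonparametric selection mechanism. \emph{J. Econometrics} 58.

Balasubramanian, K., M\"uller, H.-G. and Sriperumbudur, B. K. (2022). Functional linear and single-index models: A unified approach via Gaussian Stein identity. arXiv:2206.03975.

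Belitser, E. N. and Levit, B. Y. (1995). On minimax filtering over ellipsoids. \emph{Math. Methods Statist.} 4.

Cai, T. T. and Yuan, M. (2012). Minimax and adaptive prediction for functional linear regression. \emph{J. Amer. Statist. Assoc.} 107.

Chen, D., Hall, P. and M\"uller, H.-G. (2011). Single and multiple index functional regression models with nonparametric link. \emph{Ann. Statist.} 39.

Chen, R., Tian, S., Huang, D., Lin, Q. and Liu, J. S. (2023). On the optimality of functional sliced inverse regression. arXiv:2307.02777.

Cook, R. D. (1998). \emph{Regression Graphics}. Wiley.

Dou, W. W., Pollard, D. and Zhou, H. H. (2012). Estimation in functional regression for general exponential families. \emph{Ann. Statist.} 40.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.

Goldstein, L. and Wei, X. (2019). Non-Gaussian observations in nonlinear compressed sensing via Stein discrepancies. \emph{Inf. Inference} 8.

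Gupta, N., Sivananthan, S. and Sriperumbudur, B. K. (2024). Optimal rates for functional linear regression with general regularization. arXiv:2406.10005.

Hall, P. and Horowitz, J. L. (2007). Methodology and convergence rates for functional linear regression. \emph{Ann. Statist.} 35.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19.

Huang, Y. and Wang, Q. (2022). Estimation for functional single index models with unknown link functions. \emph{Statist. Sinica} 32.

Jiang, F., Baek, S., Cao, J. and Ma, Y. (2020). A functional single-index model. \emph{Statist. Sinica} 30.

Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30.

Ma, Y. and Zhu, L. (2012). A semiparametric approach to dimension reduction. \emph{J. Amer. Statist. Assoc.} 107.

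Meister, A. (2011). Asymptotic equivalence of functional linear regression and a white noise inverse problem. \emph{Ann. Statist.} 39.

Newey, W. K. (1990). Efficient instrumental variables estimation of nonlinear models. \emph{Econometrica} 58.

Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. \emph{Problems Inform. Transmission} 16.

Powell, J. L., Stock, J. H. and Stoker, T. M. (1989). Semiparametric estimation of index coefficients. \emph{Econometrica} 57.

Yang, Z., Balasubramanian, K. and Liu, H. (2017). On Stein's identity and near-optimal estimation in high-dimensional index models. arXiv:1709.08795.

Yuan, M. and Cai, T. T. (2010). A reproducing kernel Hilbert space approach to functional linear regression. \emph{Ann. Statist.} 38.
\par}

\appendix
\section{Auxiliary results}\label{app}

\begin{lemma}\label{lusin}
Let $U_n\to U$ in probability in $\R^k$, and let all these vectors have densities bounded by one constant. Then $g(U_n)\to g(U)$ in probability for every measurable $g$ with values in a separable Hilbert space. If $g$ is bounded, the convergence also holds in mean square.
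\end{lemma}

\begin{proof}
By tightness, Lusin's theorem and the density bound, for each $\epsilon>0$ there is a compact set on which $g$ is uniformly continuous and which contains each of the vectors with probability at least $1-\epsilon$. This gives the first claim. The second follows by bounded convergence.
\end{proof}

\begin{lemma}[Hoeffding, 1948]\label{hoeffding}
A U-statistic of order $j$ with symmetric kernel $h$, based on $N$ observations, has variance at most $(j/N)\E h^2$. For $j=2$, its variance is also at most $\frac4N\E(\E_2h)^2+\frac2{N(N-1)}\E h^2$.
\end{lemma}

\begin{lemma}[van Trees inequality; Gill and Levit, 1995]\label{vantrees}
Let the likelihood be absolutely continuous in a real parameter $\theta$, with centered score and Fisher information $I(\theta)$. Let the prior density be absolutely continuous on a compact interval, vanish at its endpoints, and have Fisher information $J$. Then every estimator satisfies $\E(\hat\theta-\theta)^2\ge\{\E I(\theta)+J\}^{-1}$.
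\end{lemma}

\begin{lemma}[Lov\'asz and Vempala, 2007, Theorem 5.14]\label{lv}
A log-concave density on $\R^d$ with mean zero and identity covariance is bounded below on the ball of radius $1/9$ about the origin by a positive constant depending only on $d$.
\end{lemma}

\end{document}
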